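\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sh}{\widehat{s}_{\rm train}}

\title{The Coverage Error of Split Conformal Prediction under $\beta$-Mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much marginal coverage split conformal prediction (CP) can lose on stationary $\beta$-mixing data. With $n$ calibration points and mixing coefficients at most $b(1),b(2),\dots$, the worst-case error has the order of the minimum over $\tau$ of $\tau/n$ plus the average of $b$ over the $\lceil\sqrt n\rceil$ lags starting at $\tau$. The best earlier bound, due to Barber and Pananjady, has $b(\tau)$ in place of this average. For $b(j)=j^{-\gamma}$ with $\gamma>1$, we improve their rate $n^{-\gamma/(\gamma+1)}$ to $n^{-1+1/(2\gamma)}$ and show that this is optimal. The formula is exact up to constants when $\sum_j\sqrt{b(2^j)}<\infty$, and up to a factor $n^{o(1)}$ for every $b$ that tends to zero. An example shows that the latter factor cannot always be replaced by a constant.
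\end{abstract}

\section{Introduction}

Split conformal prediction \citep{papadopoulos,vovk,lei} turns a fitted model into prediction sets. One fits a nonconformity score $\sh$ on training data, finds the $k$th smallest value $\widehat q$ of the score on $n$ calibration pairs, with $k\approx(1-\alpha)n$, and reports
\[
C_{1-\alpha}(x)=\{y:\sh(x,y)\le\widehat q\}.
\]
For exchangeable data without ties, a test response falls in this set with probability exactly $k/(n+1)$.

Time series are rarely exchangeable. \citet{oliveira} proved that split CP still covers stationary $\beta$-mixing data, up to a penalty which is at best of order $n^{-1/2}$. \citet{bp} reduced the penalty to the order of
\begin{equation}\label{eq:bp}
\min_{\tau\ge1}\Bigl\{\frac\tau n+\beta(\tau)\Bigr\}.
\end{equation}
They also showed that, for each prescribed value of their bound, some process loses a constant fraction of that value. This does not identify the worst case for a prescribed \emph{rate of mixing}, such as $\beta(j)\le j^{-2}$.

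We show that the worst case is governed by a different quantity:
\begin{equation}\label{eq:Delta}
\Delta_n(\beta)=\min_{\tau\ge1}\Biggl\{\frac\tau n+\frac1s\sum_{j=\tau}^{\tau+s-1}\beta(j)\Biggr\},\qquad s=\lceil\sqrt n\rceil .
\end{equation}
Since $\beta$ is nonincreasing, \eqref{eq:Delta} never exceeds \eqref{eq:bp}, and it can be polynomially smaller. For $\beta(j)=j^{-2}$, it is of order $n^{-3/4}$ rather than $n^{-2/3}$. The intuition is that dependence of range $\ell$ moves the rank of the test score by at most $\ell$. The number of calibration scores below a fixed threshold fluctuates on a scale of at least $\sqrt n$, so such a move should matter only with probability $\ell/\sqrt n$.

This paper makes the following contributions:
\begin{itemize}
\item We bound the coverage error by a constant times $\Delta_n(\beta)$, for any score trained on the same series and any forecast horizon (Theorem~\ref{thm:upper}).
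\item For each sequence $b$ of mixing bounds, we construct processes that obey it and lose a constant times $\Delta_n(b)$ (Theorem~\ref{thm:lower}). This gives the optimal rates under polynomial and geometric mixing (Corollary~\ref{cor:rates}).
\item We prove an anti-concentration inequality for mixing binary sequences that needs no assumption on their variance (Proposition~\ref{prop:anti}).
\item We show that the mild summability condition in Theorem~\ref{thm:upper} can be dropped at the price of a factor $n^{o(1)}$, but not for free (Theorem~\ref{thm:counter}).
\end{itemize}
All proofs appear in the appendices.

\section{Related Works}

\citet{oliveira} analyze split CP through concentration of the empirical distribution of the scores, and \citet{zheng} treat Markovian data. \citet{barber} bound the coverage gap by the effect of swapping two observations, which can be large for a time series. More recently, \citet{zhai} obtain marginal errors of order $n^{-1/3}$, or $n^{-1/2}$ under density conditions, using functional dependence instead of mixing. \citet{ramos} bound the error by a Wasserstein distance, which they control at order $n^{-1/2}$ for mixing scores.

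The closest work is \citet{bp}, and we use two of its ideas. Deleting a short stretch of data barely moves a rank, and the test point can be compared with a uniformly chosen point of the window. Cyclic arrangements, which serve as a reference in our lower bound, also appear there and in \citet{jiang}. Our improvement comes from combining deletion with anti-concentration, and from averaging over the place where the deletion is made.

Some of our probabilistic arguments have classical antecedents. The expansion over gaps in the proof of Proposition~\ref{prop:anti} is in the style of \citet{tikhomirov} and \citet{heinrich}. Lemma~\ref{lem:start} uses a coboundary argument of the kind found in \citet{moore}. Multiscale counterexamples such as the one in Appendix~\ref{app:counter} are a familiar device in mixing theory; see \citet{bradley}.

\section{Theoretical Results}

Let $Z_i=(X_i,Y_i)$, $i\in\Z$, be a stationary process. Its mixing coefficient $\beta(j)$ is the total variation distance (supremum over events) between the joint law of $(Z_i)_{i\le0}$ and $(Z_i)_{i\ge j}$ and the product of their laws. A \emph{profile} is a nonincreasing sequence $b\colon\{1,2,\dots\}\to[0,1]$ that tends to zero.

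The training data are $D=(Z_{1-n_{\rm train}},\dots,Z_0)$, the calibration data are $Z_1,\dots,Z_n$, and the test point is $Z_{n+h}$ for some $h\ge1$. The score $\sh(x,y)$ is any measurable function of $(D,x,y)$. We call it \emph{continuous} if, for almost every $D$, it has a continuous distribution when evaluated at an independent copy of $Z_0$. This allows ties between scores at different times.

Fix $\alpha\in(0,1)$ and put $p=1-\alpha$. The threshold $\widehat q$ is the $k$th smallest calibration score, where $|k-pn|\le2$. This includes both $k=\lceil pn\rceil$ and $k=\lceil p(n+1)\rceil$. Errors are measured from the iid value $k/(n+1)$, which differs from $1-\alpha$ by $O(1/n)$. Note that $\Delta_n\ge1/n$.

\subsection{Marginal Guarantees}\label{sec:upper}

Our condition on the profile is
\begin{equation}\label{eq:dini}
\sum_{j\ge0}\sqrt{b(2^j)}<\infty .
\end{equation}
It holds for every polynomial rate, and even for $b(j)=O((\log j)^{-\gamma})$ with $\gamma>2$.

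\begin{theorem}[Marginal coverage]\label{thm:upper}
Let $b$ be a profile satisfying \eqref{eq:dini}. There is a constant $C=C(\alpha,b)$ such that, for every stationary process with $\beta\le b$, every score, and all $n_{\rm train}$, $n$ and $h$,
\[
\P[Y_{n+h}\in C_{1-\alpha}(X_{n+h})]\ge\frac k{n+1}-C\Delta_n(\beta).
\]
If the score is continuous, then
\[
\Bigl|\P[Y_{n+h}\in C_{1-\alpha}(X_{n+h})]-\frac k{n+1}\Bigr|\le C\Delta_n(\beta).
\]
For an arbitrary profile $b$ and any $\eps>0$, both statements hold with $C(\alpha,b,\eps)\,n^\eps$ in place of $C$.
\end{theorem}

The factor $\ell/\sqrt n$ mentioned in the introduction comes from the next result.

\begin{proposition}[Anti-concentration]\label{prop:anti}
Let $\delta\in(0,1/2]$ and let $b$ be a profile satisfying \eqref{eq:dini}. There is a constant $C=C(\delta,b)$ such that every stationary $\{0,1\}$-valued process $(W_i)$ with mean in $[\delta,1-\delta]$ and $\beta\le b$ satisfies, for all integers $m,\ell\ge1$,
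\[
\sup_x\P[x\le W_1+\dots+W_m\le x+\ell]\le C\bigl(\ell\,m^{-1/2}+\beta(\ell)\bigr).
\]
For an arbitrary profile and any $\eps>0$, this holds with $m^{-1/2+\eps}$ in place of $m^{-1/2}$ and $C=C(\delta,b,\eps)$.
\end{proposition}

\subsection{Lower Bounds}\label{sec:lower}

The error in Theorem~\ref{thm:upper} is attained, as undercoverage, with no condition on the rate of mixing.

\begin{theorem}[Unavoidable loss of coverage]\label{thm:lower}
There is $c=c(\alpha)>0$ with the following property. For every profile $b$ with $b(1)>0$ and every $n\ge n_0(\alpha,b(1))$, there are a stationary process with $\beta\le b$ and a fixed continuous score such that
\[
\P[Y_{n+1}\in C_{1-\alpha}(X_{n+1})]\le\frac k{n+1}-c\,\Delta_n(b).
\]
\end{theorem}

The process is an iid sequence interrupted by rare increasing runs of scores, all placed next to the target quantile.

\subsection{Application to Standard Mixing Rates}

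Let $\mathcal E_n(b)$ be the supremum of $|\P[Y_{n+h}\in C_{1-\alpha}(X_{n+h})]-k/(n+1)|$ over all stationary processes with $\beta\le b$, continuous scores, training sizes and horizons. The two theorems above give its order.

\begin{corollary}[Optimal rates]\label{cor:rates}
Let $b$ be a profile with $b(1)>0$. Then $\mathcal E_n(b)=n^{o(1)}\Delta_n(b)$ as $n\to\infty$, and $\mathcal E_n(b)\asymp\Delta_n(b)$ if \eqref{eq:dini} holds.
\end{corollary}

Table~\ref{tab} lists the main cases. For $b(j)=j^{-\gamma}$, the average in \eqref{eq:Delta} has order $\tau^{-\gamma}$ when $\tau\ge s$. When $\tau\le s$ and $\gamma>1$, it has order $\tau^{1-\gamma}/\sqrt n$. The optimal $\tau$ is therefore of order $n^{1/(\gamma+1)}$ for $\gamma\le1$ and $n^{1/(2\gamma)}$ for $\gamma>1$. Under geometric mixing, the logarithm in \eqref{eq:bp} turns out to be necessary.

\begin{table}[ht]
\centering
\begin{tabular}{lcc}
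\toprule
Profile $b(j)$ & Earlier bound \eqref{eq:bp} & Exact order of $\mathcal E_n(b)$\\
\midrule
$j^{-\gamma}$, $0<\gamma\le1$ & $n^{-\gamma/(\gamma+1)}$ & $n^{-\gamma/(\gamma+1)}$\\
$j^{-\gamma}$, $\gamma>1$ & $n^{-1+1/(\gamma+1)}$ & $n^{-1+1/(2\gamma)}$\\
$\rho^{\,j}$, $0<\rho<1$ & $(\log n)/n$ & $(\log n)/n$\\
\bottomrule
\end{tabular}
\caption{Worst-case coverage error. The polynomial rate changes form at $\gamma=1$.}\label{tab}
\end{table}

\subsection{Very Slowly Mixing Data}\label{sec:counter}

One might hope that $\mathcal E_n(b)\asymp\Delta_n(b)$ for every profile with $b(1)>0$. This is false.

\begin{theorem}[Some condition on the profile is needed]\label{thm:counter}
For every $\alpha\in(0,1)$ there is a profile $b$ with $\limsup_{n}\mathcal E_n(b)/\Delta_n(b)=\infty$.
\end{theorem}

The reason is that weak negative dependence, spread over many scales, can make the fluctuations of the count much smaller than $\sqrt n$ while barely affecting $\beta$.

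\section{Conclusion}

The worst-case marginal coverage error of split CP is $\Delta_n(b)$, up to constants under \eqref{eq:dini} and up to $n^{o(1)}$ for every profile. These are worst-case statements: the extremal processes depend on $n$, and a particular process may behave much better. Two questions remain open. We do not know the weakest condition that can replace \eqref{eq:dini}. Also, the constant in Theorem~\ref{thm:upper} is not explicit, because Lemma~\ref{lem:start} uses compactness; an explicit one would be needed to correct the nominal level in practice.

\appendix

\section{Proofs of Section~\ref{sec:upper}}

To \emph{decouple} two groups of variables is to replace their joint law by the product of their laws. If the groups are at distance at least $j$ in time, this changes the mean of a $[0,1]$-valued function by at most $\beta(j)$. It changes the mean of a complex function of modulus at most one by at most $2\beta(j)$. We write $x\lesssim y$ for $x\le Cy$, where $C$ depends only on the parameters allowed in the statement being proved.

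\subsection{Anti-Concentration}

Let $\mathcal P$ be the set of stationary laws on $\{0,1\}^\Z$ with mean in $[\delta,1-\delta]$ and $\beta\le b$. Put $T_m=W_1+\dots+W_m$, $\varphi_m(t)=\E e^{itT_m}$ and $\psi_m=|\varphi_m|^2$.

\begin{lemma}\label{lem:start}
There is $t_0>0$ such that every compact $J\subset(0,t_0]$ admits an integer $M_J$ with $\min_{m\le M_J}\psi_m(t)<1/2$ for all $t\in J$ and all laws in $\mathcal P$.
\end{lemma}

\begin{proof}
The set $\mathcal P$ is weakly compact, because $\beta(j)$ is a supremum, over finite windows, of continuous functions of the law. Also, $\psi_m(t)$ is jointly continuous in $t$ and the law. It therefore suffices to find one $m$ for each law and each $t\in(0,t_0]$.

Take $\eps>0$ small in terms of $\delta$, choose $L$ with $b(L)\le\eps$, and let $t_0=\eps/L$. Suppose that $\psi_m(t)\ge1/2$ for all $m$. Let $\theta$ be the shift and consider the unitary operator $Vf=e^{itW_1}f\circ\theta$ on $L^2$. Since $\varphi_m(t)=\langle V^m1,1\rangle$, Wiener's theorem shows that the spectral measure of the constant function $1$ has an atom $\lambda$. By the mean ergodic theorem, the projection of $1$ on the corresponding eigenspace is
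\[
H=\lim_{M}\frac1M\sum_{m=1}^M\lambda^{-m}V^m1=\lim_M\frac1M\sum_{m=1}^M\lambda^{m}V^{-m}1\ne0 .
\]
Thus $H$ is measurable with respect to $(W_i)_{i\ge1}$, and also with respect to $(W_i)_{i\le0}$. Its modulus is shift invariant, hence constant by ergodicity. Normalize so that $|H|=1$ and $\E H>0$. Writing $H_m=H\circ\theta^m$, we have
\begin{equation}\label{eq:cob}
H_m=\lambda^me^{-itT_m}H_0 .
\end{equation}

Now $|\E H_L\overline{H_0}|=|\varphi_L(t)|\ge1-\eps$. Decoupling gives $(\E H)^2\ge1-3\eps$, and so $\E|H-1|^2\le6\eps$. Let $u=\E W_1$. From $\lambda H_0=e^{itW_1}H_1$ we get
\[
\lambda-1=(e^{it}-1)\frac{\E[W_1H_1]}{\E H}=it\bigl(u+O(\sqrt\eps)\bigr).
\]
Hence $\lambda=e^{itv}$ for a real $v=u+O(\sqrt\eps)$, which lies in $[\delta/2,1-\delta/2]$.

Define $F_m=\exp(2\pi i\arg(H_m)/t)$, using the principal argument. The event $\{|\arg H_0|\le\pi/2\}$ has probability at least $1-3\eps$. On it, \eqref{eq:cob} gives $\arg H_m=\arg H_0+t(mv-T_m)$ for $m\le L$. As $T_m$ is an integer, $F_m=e^{2\pi imv}F_0$ on this event. Taking $m=L$ and decoupling yields $|\E F_0|^2\ge1-8\eps$. Taking $m=1$ yields $|1-e^{2\pi iv}|\,|\E F_0|\le6\eps$. For small $\eps$, these contradict $v\in[\delta/2,1-\delta/2]$.
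\end{proof}

\begin{lemma}\label{lem:scale}
Assume \eqref{eq:dini}. There are $t_1,C>0$ such that, for every law in $\mathcal P$ and every $t\in(0,t_1]$, some $M\le Ct^{-2}$ satisfies $|\varphi_M(t)|\le0.8$. Without \eqref{eq:dini}, the same holds with $M\le Ct^{-2-\eps}$, for any fixed $\eps>0$.
\end{lemma}

\begin{proof}
Let $e(t)=\inf_L\{2tL+2b(L)\}$, which decreases to zero with $t$. Deleting up to $L$ terms at the start of the second of two adjacent blocks, decoupling, and restoring those terms gives $|\varphi_{m+m'}(t)-\varphi_m(t)\varphi_{m'}(t)|\le e(t)$. Hence
\begin{equation}\label{eq:mult}
|\varphi_{rm}(t)|\le|\varphi_m(t)|^r+re(t),\qquad \psi_{rm}(t)\le\psi_m(t)^r+2re(t).
\end{equation}
Since $\psi_m$ is a real characteristic function and $1-\cos qx\le q^2(1-\cos x)$ for integers $q\ge1$,
\begin{equation}\label{eq:dilate}
1-\psi_m(t/q)\ge(1-\psi_m(t))/q^2 .
\end{equation}

For the second assertion, fix $q\ge2$ and $r=2q^2$. Choose $t_1\le t_0$ with $2re(t_1)\le0.1$. If $t\le t_1$ and $\psi_m(t)\le1/2$, then $\psi_{rm}(t/q)\le\exp(-1)+0.1\le1/2$. Starting from Lemma~\ref{lem:start} on $[t_1/q,t_1]$ and iterating gives $M\lesssim t^{-2-\log2/\log q}$. Now take $q$ large.

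For the first assertion, the choice $L=2^{\lfloor j/2\rfloor}$ and \eqref{eq:dini} show that $\sum_j\sqrt{e(2^{-j})}<\infty$. Let $x_j$ be the least integer power of $2$ that is at least $\sqrt{e(2^{-j})}$, and put $\eta_j=\max_{0\le i\le j}2^{i-j}x_i$. The $\eta_j$ are powers of $2$, and
\[
\eta_{j+1}\in\{\eta_j,\eta_j/2\},\qquad e(2^{-j})\le\eta_j^2,\qquad\sum_j\eta_j<\infty .
\]
Fix $j_0$ with $2^{-j_0}\le t_0$ and $\sum_{j\ge j_0}\eta_j\le0.01$. For $t\in[2^{-j_0-1},2^{-j_0}]$, Lemma~\ref{lem:start} gives $m_{j_0}\lesssim1$ with $\psi_{m_{j_0}}(t)<1/2$. For $j\ge j_0$, set
\[
t^{(j)}=2^{j_0-j}t,\qquad m_j=m_{j_0}4^{j-j_0}\eta_j/\eta_{j_0},\qquad P_j=1-9\sum_{i=j_0+1}^j\eta_i\ge\tfrac12 .
\]
We claim that $1-\psi_{m_j}(t^{(j)})\ge P_j\eta_j$. This holds at $j_0$. If it holds at $j$, apply \eqref{eq:dilate} with $q=2$ and then \eqref{eq:mult} with $r=m_{j+1}/m_j\in\{2,4\}$. Since $rP_j\eta_j/4=P_j\eta_{j+1}$, we obtain
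\[
1-\psi_{m_{j+1}}(t^{(j+1)})\ge1-(1-P_j\eta_j/4)^r-8\eta_{j+1}^2\ge P_j\eta_{j+1}-9\eta_{j+1}^2=P_{j+1}\eta_{j+1}.
\]
Finally, let $M=m_j/\eta_j\lesssim(t^{(j)})^{-2}$. By \eqref{eq:mult},
\[
|\varphi_M(t^{(j)})|\le(1-\eta_j/2)^{1/(2\eta_j)}+\eta_j\le\exp(-1/4)+0.01<0.8 .
\]
Every number in $(0,2^{-j_0}]$ is of the form $t^{(j)}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:anti}]
Let $\kappa=1/25$, $\Lambda=\ell\max\{25,1/t_1\}$ and $0<t\le1/\Lambda$. Take $M$ from Lemma~\ref{lem:scale} and put $K=M+\ell$. Let $m_0$ be the remainder of $m$ modulo $K$, and let $z_i=|\varphi_{iK+m_0}(t)|$.

Divide $iK+m_0$ consecutive times into $i$ blocks of length $M$, each followed by a gap of length $\ell$, and a final piece. Write the factor of $e^{\sqrt{-1}\,tT}$ coming from the $j$th gap as $1+G_j$, so that $|G_j|\le t\ell\le\kappa$. Use the identity
\[
\prod_{j=1}^i(1+G_j)=\sum_{r=0}^{i-1}G_1\cdots G_r\prod_{j=r+2}^i(1+G_j)+G_1\cdots G_i .
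\]
The $r$th term does not involve gap $r+1$, so we can decouple across that gap at cost $2\kappa^r\beta(\ell)$. The part after the gap has mean of modulus $z_{i-r-1}$. The part before it has mean of modulus at most $0.8$ if $r=0$, and at most $\kappa^r$ otherwise. Therefore
\[
z_i\le0.8\,z_{i-1}+\sum_{r=1}^{i-1}\kappa^rz_{i-r-1}+\kappa^i+\frac{2\beta(\ell)}{1-\kappa},
\]
and induction gives $z_i\le0.9^i+20\beta(\ell)$. Since $K\lesssim t^{-2}$, this means $|\varphi_m(t)|\lesssim\exp(-cmt^2)+\beta(\ell)$.

The inequality of \citet{esseen} states that $\sup_x\P[x\le T_m\le x+\Lambda]\le C\Lambda\int_0^{1/\Lambda}|\varphi_m(t)|\,dt$, with $C$ absolute. This proves the first claim. For the second, replace $t^2$ by $t^{2+\eps}$.
\end{proof}

\subsection{Marginal Coverage}

Write $\Delta=\Delta_n(\beta)$. We may assume that $n$ is large and $\Delta$ is small, since otherwise the theorem is trivial. We work under \eqref{eq:dini} and indicate the one change needed without it at the end.

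\paragraph{Ranks.}
Append to each $Z_i$ an independent uniform variable $\xi_i$; this does not change $\beta$. Let $\pi$ be the law of the enlarged $Z_0$. For fixed $D$, let $F_D$ be the distribution function of the score under $\pi$. For a point $z$ with score $S$ and auxiliary variable $\xi$, put
\[
u_D(z)=F_D(S-)+\xi\,\bigl(F_D(S)-F_D(S-)\bigr).
\]
For each fixed $D$, $u_D$ is uniform on $[0,1]$ under $\pi$. Denote its values at the calibration and test points by $U_i$ and $U_*$, and let
\[
R^{<}=\#\{i:U_i<U_*\},\qquad R^{\le}=\#\{i:U_i\le U_*\}.
\]
Coverage holds if and only if fewer than $k$ calibration scores are strictly below the test score. Its probability is thus at least $\P[R^\le<k]$, and at most $\P[R^<<k]$ for a continuous score. It suffices to prove, for $R$ equal to either rank, that
\begin{equation}\label{eq:goal}
|\P[R<k]-k/(n+1)|\lesssim\Delta .
\end{equation}

\paragraph{Scales.}
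Let $\tau_1\le n\Delta$ attain the minimum in \eqref{eq:Delta}. There are two regimes.

If $2\lceil n\Delta\rceil>\sqrt n$ (the \emph{slow} regime), put $\tau=\tau_1+s$. Then $\tau\lesssim n\Delta$ and $\beta(\tau)\le\Delta$.

Otherwise (the \emph{fast} regime), put $\tau=2\lceil n\Delta\rceil$, $g=2s$ and $w=\tau/\sqrt n\le1$. From $\sum_{j=\tau_1}^{\tau_1+s-1}\beta(j)\le s\Delta$ and monotonicity,
\begin{equation}\label{eq:scales}
\beta(\tau)\le\frac2{\sqrt n},\qquad\beta(g)\le\Delta,\qquad\sum_{j=\tau}^g\beta(j)\le2s\Delta\le2w .
\end{equation}
Consequently, deterministic sets with $\pi(B_i)\lesssim w$ satisfy
\begin{equation}\label{eq:second}
\E\Bigl(\sum_{i=1}^g\one\{Z_i\in B_i\}\Bigr)^2\lesssim g^2w^2+gw+g\sum_{j=1}^g\min\{w,\beta(j)\}\lesssim g^2w^2,
\end{equation}
where we used $1\le\tau\le gw$.

\paragraph{Models.}
A \emph{model} is a joint law for $D$, $n$ calibration points and a test point. In all our models, the calibration points form at most three stationary stretches of the process. Each stretch is either independent of $D$ or is located after $D$ as in the original process.

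Let $\delta=\min\{p,1-p\}/4$. In the fast regime, every such model satisfies, for fixed $u$,
\begin{equation}\label{eq:cheb}
\P\bigl[\,|\#\{i:U_i<u\}-nu|>\delta n/2\,\bigr]\lesssim\Delta .
\end{equation}
Indeed, remove the first $g$ points of each stretch and decouple the remainder from $D$, at cost $\beta(g)$. Then apply Chebyshev's inequality given $D$. The variance for each stretch is at most $n(1+2\sum_{j\le n}\beta(j))\lesssim n^2\Delta$.

For ranks $R,R'$ in two models, write $R\approx R'$ if
\[
\P[R<x]\le\P[R'<x+C\tau]+C\Delta\qquad\text{for all integers }x\in[2\delta n,(1-2\delta)n],
\]
and the same holds with $R$ and $R'$ exchanged. We will chain a bounded number of these relations, starting at $x=k$. Since $\tau/n$ is small, the thresholds stay in this range.

Let $a=\lfloor n/4\rfloor$. For $c\in\{a+1,\dots,2a\}$, let $\mathcal M_c$ be the model in which
\[
(D,Z_1,\dots,Z_c),\qquad(Z_{c+1},\dots,Z_{c+a}),\qquad(Z_{c+a+1},\dots,Z_n,Z_{n+h})
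\]
keep their laws but are independent. The first lemma isolates the middle stretch. In the fast regime, plain decoupling would cost $\beta(\tau)$, which is too much. Averaging over $c$ gains a factor $w$.

\begin{lemma}[First cuts]\label{lem:first}
Let $R$ be the rank in the original model, and $\overline R$ the rank in $\mathcal M_c$ with $c$ chosen uniformly at random. Then $R\approx\overline R$.
\end{lemma}

\begin{proof}
In the slow regime, delete $\tau$ points after each cut. This changes the ranks by at most $2\tau$ and leaves laws within $2\beta(\tau)\le2\Delta$ of each other. We now assume the fast regime.

\emph{Step 1: reduction to an average.}
For each $c$, shift time by $c$. The training data $D_c$ then end at time $-c$, the calibration times are $1-c,\dots,n-c$, and the test time is $t_c=n+h-c$. Let $\mu$ be the law of the process. Let $\mu'$ be the law that makes the time ranges $(-\infty,0]$, $[1,a]$ and $(a,\infty)$ independent. Neither depends on $c$.

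Let $R_c$ be the rank, and $R^L_c$ the rank with the times $\Gamma_L=[1,L]\cup[a+1,a+L]$ omitted. Outside $\Gamma_L$, the laws $\mu$ and $\mu'$ are within $2\beta(L)$. Define
\[
E_c=\{R_c^\tau<x\},\qquad E_c^-=\{R^g_c<x-2g\},\qquad E_c^+=\{R_c^g<x\},\qquad N_c=E_c^+\setminus E_c^- .
\]
Then $E_c^-\subset E_c\subset E_c^+$. Let $\nu$ be the positive part of $\mu-\mu'$, taken on the coordinates outside $\Gamma_\tau$. It satisfies $\nu\le\mu$ and has mass at most $2\beta(\tau)$. Moreover,
\begin{align*}
(\mu-\mu')(E_c)&=(\mu-\mu')(E_c^-)+(\mu-\mu')(E_c\setminus E_c^-)\le2\beta(g)+\nu(N_c),\\
(\mu'-\mu)(E_c)&=(\mu'-\mu)(E_c^+)+(\mu-\mu')(E_c^+\setminus E_c)\le2\beta(g)+\nu(N_c).
\end{align*}
Put $f=a^{-1}\sum_c\one_{N_c}$. For any constant $C_0$, the average of $\nu(N_c)$ over $c$ is
\[
\int f\,d\nu\le2\beta(\tau)C_0w+\E_\mu(f-C_0w)_+ .
\]
Here $\beta(\tau)w\lesssim\tau/n\lesssim\Delta$. Since $0\le R_c-R_c^\tau\le2\tau$, it remains to find $C_0$ with
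\begin{equation}\label{eq:avg}
\E_\mu(f-C_0w)_+\lesssim\Delta .
\end{equation}
From here on we work under $\mu$.

\emph{Step 2: a short interval.}
Discard the first $g$ and the last $2g$ calibration points. Let $I_c$ be the closed interval between the order statistics of ranks $x-5g$ and $x+2g$ of the remaining $U_i$. On $N_c$, the rank of $U_*$ among these points lies in $[x-5g,x+2g)$, so $U_*\in I_c$. The interior of $I_c$ contains at most $7g$ of the points. We claim that, for some constant $C_1$,
\begin{equation}\label{eq:spacing}
\E(|I_c|-C_1w)_+\lesssim\Delta .
\end{equation}

Decouple the remaining points from $D_c$, at cost $\beta(g)$, and condition on $D_c$. The $U_i$ are now stationary with uniform marginals. Select $q\ge n/(3g)$ blocks of length $g$, separated by gaps of length $g$. By the coupling lemma of \citet{berbee}, there are independent blocks with the same marginal laws, each differing from the original with probability at most $\beta(g)$. The number $K$ of altered points has $\E K\le n\Delta$.

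Partition $[0,1]$ into at most $\sqrt n$ cells of equal length in $[w,2w]$. The number of points that one block puts in a given cell has mean at least $gw$ and, by \eqref{eq:second}, second moment $O(g^2w^2)$. Independent nonnegative variables satisfy $\P[\sum A_j\le\sum\E A_j-y]\le\exp(-y^2/(2\sum\E A_j^2))$ \citep{maurer}. So, except with probability $\sqrt n\exp(-\Omega(q))\lesssim1/n$, the independent blocks put at least $nw/6$ points in the interior of every cell. In that case
\[
\Bigl(\frac{|I_c|}{2w}-2\Bigr)\frac{nw}6\le7g+K ,
\]
so $|I_c|\le C_1w+12K/n$. This proves \eqref{eq:spacing}.

\emph{Step 3: the test points rarely hit these intervals.}
Let $B_c=\{z:u_{D_c}(z)\in I_c\}$ if $|I_c|\le2C_1w$, and $B_c=\emptyset$ otherwise. Both $D_c$ and $I_c$ are determined by the process up to time $t_c-2g$, and $\pi(B_c)\le2C_1w$. Decoupling the test point and using \eqref{eq:spacing},
\[
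\P[U_*\in I_c,\ |I_c|>2C_1w]\le\beta(g)+2\E(|I_c|-C_1w)_+\lesssim\Delta .
\]
It therefore suffices to prove \eqref{eq:avg} for $f'=a^{-1}\sum_c\one\{Z_{t_c}\in B_c\}$.

The times $t_c$ are $a$ consecutive integers. Split them into successive blocks of length $g$, the last one possibly shorter. Let $n_j$ be the length of block $j$ and $A_j$ its contribution to $af'$. If block $j$ starts at time $y+1$, let $\mathcal G_j=\sigma(Z_i:i\le y-g)$ and $m_j=\E[A_j\mid\mathcal G_j]$. The sets $B_c$ used in this block are $\mathcal G_j$-measurable. Decoupling the block from $\mathcal G_j$ and using \eqref{eq:second} gives
\[
\E(m_j-2C_1wn_j)_+\le g\beta(g),\qquad\E A_j^2\lesssim g^2w^2+g^2\beta(g).
\]
For the first bound, apply decoupling to $A_j\one\{m_j>2C_1wn_j\}$.

Since $A_j$ is $\mathcal G_{j+2}$-measurable, the variables $A_j-m_j$ are martingale differences along even $j$ and along odd $j$. Thus $Q=a^{-1}\sum_j(A_j-m_j)$ has $\E Q^2\lesssim(g/n)(w^2+\beta(g))$. Using $(Q-w)_+\le Q^2/w$, we conclude that
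\[
\E\bigl(f'-(2C_1+1)w\bigr)_+\lesssim\beta(g)+\frac{gw}n+\frac{g\beta(g)}{nw}\lesssim\Delta . \qedhere
\]
\end{proof}

Once one long stretch is independent of everything else, it smooths the effect of all later cuts.

\begin{lemma}[Further cuts]\label{lem:further}
Suppose that two models share a calibration stretch of length at least $a$ which, in both, is independent of all other variables. Suppose that some of the other calibration points can be listed so that, for every $j\ge1$, the two laws are within $\beta(j)$ once the first $j$ listed points are deleted (all of them, if there are fewer). Then the two ranks satisfy $R\approx R'$.
\end{lemma}

\begin{proof}
In the slow regime, delete $\tau$ points. In the fast regime, let $R_j$ be the rank after $j$ deletions. Let $\mathcal F$ be generated by all variables outside the shared stretch, and set
\[
\Phi_j=\one\{U_*<\delta\}+\one\{\delta\le U_*\le1-\delta\}\,\P[R_j<x\mid\mathcal F].
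\]
This is the same function of the undeleted variables in both models. By \eqref{eq:cheb} with $u=\delta$ and $u=1-\delta$, each model satisfies $|\E\Phi_\tau-\P[R_\tau<x]|\lesssim\Delta$.

Given $\mathcal F$, the contribution of the shared stretch to the rank is a sum of at least $a$ consecutive terms of a stationary binary process. This process has mean $U_*$ and mixing coefficients at most $\beta$. Proposition~\ref{prop:anti} and \eqref{eq:scales} therefore give
\begin{equation}\label{eq:lip}
0\le\Phi_{j+\tau}-\Phi_j\lesssim\frac\tau{\sqrt n}+\beta(\tau)\lesssim w .
\end{equation}
With $m=\lceil g/\tau\rceil$, write $\Phi_\tau=\Phi_{m\tau}-\sum_{i=1}^{m-1}(\Phi_{(i+1)\tau}-\Phi_{i\tau})$. The $i$th difference does not involve the first $i\tau$ listed points. Hence
\[
|\E\Phi_\tau-\E'\Phi_\tau|\lesssim\beta(g)+w\sum_{i=1}^{m-1}\beta(i\tau)\le\beta(g)+\frac w\tau\Bigl(\tau\beta(\tau)+\sum_{j=\tau}^g\beta(j)\Bigr)\lesssim\Delta .
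\]
Since $0\le R-R_\tau\le\tau$ in both models, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
In the presence of an independent stretch of length at least $a$, Lemma~\ref{lem:further} allows three operations:
\begin{enumerate}
\item[(i)] decouple $D$ from the stretch that follows it;
\item[(ii)] decouple the test point from the stretch that precedes it, or from the one that follows it;
\item[(iii)] join two independent stretches into one stationary stretch, or split one into two.
\end{enumerate}
In each case, list the points of a stretch next to the cut, in order of distance from the cut.

Let $R^\circ$ be the rank in the model where $D$, the test point, a stretch of length $a$ and a stretch of length $n-a$ are independent. In this model, $R^<=R^\le$ almost surely. Applying (i), (ii) and (iii) to $\mathcal M_c$, with the middle stretch as the shared one, leads to this model. Together with Lemma~\ref{lem:first}, this gives $R\approx R^\circ$.

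It remains to find the law of $R^\circ$. Take $n+1$ points forming two independent stretches of lengths $a$ and $n+1-a$, both independent of $D$. Let $R^<_{(j)}$ and $R^\le_{(j)}$ be the ranks when point $j$ is the test point and the others are the calibration points. For integers $1\le x\le n+1$, we have deterministically
\begin{equation}\label{eq:count}
\#\{j:R^\le_{(j)}<x\}\le x\le\#\{j:R^<_{(j)}<x\}.
\end{equation}
Given $j$, use the stretch not containing $j$ as the shared one. Apply (ii) on both sides of $j$, and then join the two resulting pieces by (iii). We obtain an independent test point and stretches of lengths $(a,n-a)$ or $(a-1,n+1-a)$. These two models agree after deleting one point from each. So both ranks of point $j$ are $\approx R^\circ$, uniformly in $j$.

Averaging over $j$ and using \eqref{eq:count} yields $|\P[R^\circ<x]-x/(n+1)|\lesssim\tau/n+\Delta\lesssim\Delta$ for $x=k+O(\tau)$. This proves \eqref{eq:goal}.

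Condition \eqref{eq:dini} was used only in \eqref{eq:lip}. Without it, that bound becomes $n^\eps w$, and the additive errors become $n^\eps\Delta$.
\end{proof}

\section{Proofs of Section~\ref{sec:lower}}\label{app:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We use the score $\sh(x,y)=y$, so it suffices to construct the sequence of scores. Let $\eps\in(0,1/8)$ be small, to be fixed in terms of $\alpha$. The constants $c,C$ below depend only on $\alpha$, and $n$ is large enough that $b(1)\ge s/n$ and $s\le\eps n$.

\emph{Step 1: a truncated profile.}
We define a nonincreasing $b'\le b$ in two cases.

If $b(s)<s/n$, put $b'(j)=\min\{b(j),s/n\}\one\{j\le s\}$.

If $b(s)\ge s/n$, let $\ell_1=\max\{j:b(j)\ge j/n\}$ and $\ell_0=\min\{\ell_1,\lfloor\eps n\rfloor\}\ge s$, and put $b'(j)=(\ell_0/n)\one\{j\le\ell_0\}$.

With $G=s^{-1}\sum_{j\le s}b'(j)$, both cases satisfy
\begin{equation}\label{eq:G}
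\Delta_n(b)\le8G/\eps,\qquad\frac1n\sum_jb'(j)\le\eps G,\qquad b'(1)^2\le4G .
\end{equation}
The last two bounds are immediate from the definitions. For the first bound in the first case, take $\tau\in[2,s]$ to be the first lag with $b(\tau)<s/n$. Then $\tau/n\le2G$, and the average in \eqref{eq:Delta} is at most $G$. In the second case, $\tau=\ell_1+1$ gives $\Delta_n(b)\le4\ell_1/n$, while $G=\ell_0/n\ge\eps\ell_1/(2n)$.

\emph{Step 2: the process.}
For each starting time in $\Z$ and each $\ell\ge2$, place an independent Poisson number of \emph{runs} (intervals of $\ell$ consecutive times), with mean
\[
q_\ell=\eps\bigl(b'(\ell-1)-b'(\ell)\bigr)/\ell .
\]
Each run has an independent label $\zeta$, uniform on $(0,1)$, and assigns the value $1+\zeta+\eta j$ to its $j$th point. A time covered by runs receives the largest value assigned to it. An uncovered time $i$ receives $V_i+3\cdot\one\{V_i>p\}$, where the $V_i$ are iid uniform on $(0,1)$.

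The process is stationary with a continuous marginal. For small $\eta>0$, covered times have scores in $(1,3)$, between the low and the high uncovered scores. As $\eta\to0$, with probability tending to one, the covered scores in our window are ordered first by label and then by position in the run. We compute with this limiting order and take $\eta$ small at the end.

The number of runs meeting both $(-\infty,0]$ and $[j,\infty)$ has mean $\sum_\ell(\ell-j)_+q_\ell\le\eps b'(j)$. Giving the future an independent copy of these runs makes it independent of the past. Hence $\beta(j)\le2\eps b'(j)\le b(j)$.

\emph{Step 3: comparison with a cycle.}
Perform the same construction on $\Z/(n+1)\Z$. By rotation invariance and the absence of ties, coverage there is exactly $k/(n+1)$.

Let $\omega$ consist of the $V_i$ and the runs contained in $[1,n]$; it has the same law on the line and on the cycle. Every other run $\rho$ on the cycle covers the test time. It has a terminal piece $\rho^+=[n+1-i,n+1]$ and an initial piece $\rho^-=[1,r]$, where $i,r\ge0$. These runs form a Poisson process whose intensity $\Lambda$ gives mass $q_{i+r+1}$ to $(i,r)$. Its total mass is $\pi_0=\eps b'(1)$. On the line, the terminal pieces and the initial pieces come instead from two independent copies of this Poisson process.

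Let $I(\cdot)$ be the indicator of coverage. Expanding both Poisson laws to first order gives
\begin{equation}\label{eq:expand}
\frac k{n+1}-\P[Y_{n+1}\in C_{1-\alpha}(X_{n+1})]=\int\bigl(A_1(\rho)-A_2(\rho)\bigr)\,d\Lambda(\rho)+O(\pi_0^2),
\end{equation}
where
\[
A_1(\rho)=\E[I(\omega+\rho^++\rho^-)-I(\omega+\rho^+)],\qquad A_2(\rho)=\E[I(\omega+\rho^-)-I(\omega)].
\]
Let $M$ be the number of times covered in $\omega$, so that $\E M\le n\pi_0$.

\emph{Step 4: $A_2$ is small.}
In $\omega$ the test time is uncovered. Given the runs, its rank is $R_0+M\one\{V_{n+1}>p\}$, with $R_0$ uniform on $\{0,\dots,n-M\}$. Adding $\rho^-$ moves this rank by at most $r$. Therefore $A_2\le4r/n+\P[M>n/2]\le4r/n+2\pi_0$. Summation by parts and \eqref{eq:G} give
\[
\int A_2\,d\Lambda\le\frac{4\eps}n\sum_jb'(j)+2\pi_0^2\le C\eps^2G .
\]

\emph{Step 5: $A_1$ is large.}
Once $\rho^+$ is present, adding $\rho^-$ puts the scores at times $1,\dots,r$ above the test score and changes nothing else. So $A_1\ge0$. We claim that
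\begin{equation}\label{eq:A1}
A_1(\rho)\ge c\min\{1,r/s\}\qquad\text{whenever }(1-p)i\le pr\text{ and }r\ge1 .
\end{equation}

With probability at least $1-4\eps$, we have $M\le\sqrt n$ and $\omega$ covers none of the times $1,\dots,r$. In the first case of Step 1, this follows from Markov's inequality, as $\E M\le2\eps\sqrt n$ and $r\sum_\ell q_\ell\le2\eps$. In the second case, the expected number of runs in $\omega$ is at most $\eps$. Condition on runs and labels for which this event holds.

The number $B'$ of low scores among times $1,\dots,r$ is ${\rm Bin}(r,p)$, so $B'\ge pr$ with probability at least $c$. The number $B$ of low scores among the uncovered times in $[r+1,n-i]$ is an independent ${\rm Bin}(m,p)$, with $m=n-i-r-O(\sqrt n)\ge n/2$. With both pieces present, the rank is $B+i+e$, where $e=O(\sqrt n)$ is fixed by the conditioning. With $\rho^+$ alone, the rank is larger by $B'$. So adding $\rho^-$ creates coverage when
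\[
B\in[y-B',y),\qquad y=k-i-e=pm+pr-(1-p)i+O(\sqrt n).
\]
If $B'\ge pr$, the left endpoint is at most $pm+O(\sqrt n)$, and the right endpoint is at least $pm-O(\sqrt n)$. The interval then contains at least $c\min\{r,s\}$ integers within $C\sqrt n$ of $pm$. By the de Moivre--Laplace theorem, each has probability at least $c/\sqrt n$. This proves \eqref{eq:A1}.

For each length $\ell$, at least $p\ell/2$ pairs $(i,r)$ satisfy the condition in \eqref{eq:A1}, and they have $r\ge(1-p)(\ell-1)$. Summing by parts,
\[
\int A_1\,d\Lambda\ge c\sum_\ell\ell q_\ell\min\{1,(\ell-1)/s\}=c\,\eps G .
\]
By \eqref{eq:expand} and \eqref{eq:G}, the loss of coverage is at least $(c\eps-C\eps^2)G$. Fix $\eps$ small and use $G\ge\eps\Delta_n(b)/8$.
\end{proof}

\section{Proofs of Section~\ref{sec:counter}}\label{app:counter}

Call a stationary binary process $W$ \emph{regular} if it has mean $p$, its mixing coefficients decay geometrically, and $v(W)=\lim_m{\rm Var}(T_m)/m$ is positive. For such a process, $(T_m-pm)/\sqrt m$ converges in law to $N(0,v(W))$ \citep{ibragimov}. Its second moments are bounded, so its first absolute moments converge too. Let $\mathcal I(W)$ be the mutual information between $(W_i)_{i\le0}$ and $(W_i)_{i\ge1}$.

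\begin{lemma}\label{lem:lowvar}
There are regular processes for which $\beta(1)$ and $v(W)$ are both arbitrarily small.
\end{lemma}

\begin{proof}
Given a regular $W$ and $\eps\in(0,1/4]$, we construct a regular $W'$ with
\begin{equation}\label{eq:step}
\mathcal I(W')\le\mathcal I(W)+3\eps^2,\qquad v(W')\le(1-\eps/9)\,v(W).
\end{equation}
This suffices. Starting from an iid sequence, $m$ steps with $\eps=\delta/\sqrt m$ give $\mathcal I\le3\delta^2$ and $v\le\exp(-\delta\sqrt m/9)$. Pinsker's inequality gives $\beta(1)\le\sqrt{\mathcal I/2}$. Take $\delta$ small and then $m$ large.

Mark each edge of $\Z$ independently with probability $1/K$, cutting $\Z$ into blocks. For a block $B$ of length $L$ filled with a stationary stretch of $W$, let $S(B)$ be its sum minus $pL$, and put
\[
f(B)=\tfrac12\bigl({\rm sign}\,S(B)-\E[{\rm sign}\,S(B)\mid L]\bigr).
\]
Then $|f|\le1$ and $\E[f\mid L]=0$. Given the marks, fill the blocks so that any consecutive blocks $B_i,\dots,B_j$ have density $\prod_{l=i}^{j-1}(1-\eps f(B_l)f(B_{l+1}))$ with respect to independent stretches of $W$. These laws are consistent because $f$ is centered. They define a stationary process $W'$ with mean $p$.

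Successive blocks form a Markov chain with kernel $(1-\eps f(B)f(B'))\,\Pi(dB')$, where $\Pi$ is the law of a block of geometric length. The kernel is at least $(1-\eps)\Pi$. So $W'$ regenerates at aperiodic times with geometric tails, and it is geometrically $\beta$-mixing.

Under $\Pi$ we have $\E S=0$ and $\E fS=\E|S|/2$. The covariance of the sums of two blocks $d\ge1$ steps apart is $(-\eps)^d(\E f^2)^{d-1}(\E fS)^2$. Summing these covariances and dividing by the mean block length gives
\[
v(W')=\frac1K\Bigl(\E S^2-\frac{2\eps(\E fS)^2}{1+\eps\E f^2}\Bigr)>0 .
\]
As $K\to\infty$, $L/K$ becomes standard exponential. Hence $\E S^2/K\to v(W)$ and $(\E fS)^2/K\to v(W)/8$. The variance bound in \eqref{eq:step} follows for large $K$.

For the information bound, include the marks in the past and the future, apart from the edge between $0$ and $1$. Let $Q$ be the law obtained by cutting at that edge and omitting every factor $1-\eps ff$ that involves one of the two blocks next to the cut. Under $Q$, past and future are independent. Thus $\mathcal I(W')$ is at most the Kullback--Leibler divergence of the true law from $Q$. By convexity, we may bound this divergence given whether the edge is marked.

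The likelihood ratio contains at most three factors $1-\eps f(B)f(B')$. Under the true law, each has expected logarithm at most $-\eps\,\E[f(B)f(B')]\le\eps^2$. If the edge is unmarked, the ratio has one more factor, which compares the straddling stretch of $W$ with the product of its two parts. Given the marks, this stretch has its original law, so that factor contributes at most $\mathcal I(W)$. This proves \eqref{eq:step}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Fix a regular $W$, with mixing coefficients $\beta_W$ and $v=v(W)$, and let $n$ be large. Repeat the construction in Step 2 of Appendix~\ref{app:lower} with two changes. An uncovered time $i$ now receives the score $V_i+3(1-W_i)$. All runs have length $\ell=\lceil\sqrt{vn}\rceil$, with $q_\ell=1/n$. Consider also the process built from the same ingredients with decreasing runs. Both have mixing coefficients at most
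\begin{equation}\label{eq:bm}
\beta_W(j)+2(\ell/n)\one\{j<\ell\}.
\end{equation}

In the limiting order, the rank of the test score with increasing runs is always at least its rank with decreasing runs. With probability $(e^{-1}+o(1))\ell/n$, one run covers the test time and no other run meets the window. In that case, the number $i$ of earlier points in the run is uniform on $\{0,\dots,\ell-1\}$, and the two ranks are $T_{n-i}+i$ and $T_{n-i}$. If $i/\ell\to y\in[0,1]$, then
\[
\P[k-i\le T_{n-i}<k]\to\P[-(1-p)y\le N(0,1)<py]\ge y/5 .
\]
The two coverage probabilities therefore differ by at least $2c\sqrt{v/n}$ for large $n$, with $c>0$ absolute. One of them is at distance at least $c\sqrt{v/n}$ from $k/(n+1)$.

Now let $n_0=2$ and proceed recursively. By Lemma~\ref{lem:lowvar}, choose a regular $W^{(m)}$ with $v_m=v(W^{(m)})\le1/m$ and $\beta_{W^{(m)}}(1)\le1/n_{m-1}$. Let $b_m$ be the sequence \eqref{eq:bm} for $W^{(m)}$ and $n=n_m$, with run length $\ell_m$. Put $\tau_m=\lceil n_m^{1/4}\rceil$. Choose $n_m>n_{m-1}$ so large that the previous paragraph applies, that $b_m\le2/n_{m-1}$ and $\tau_m\le v_m\sqrt{n_m}$, and that
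\[
\beta_{W^{(m)}}(\tau_m)\le1/n_m,\qquad b_{m'}(\tau_m)\le1/n_m\quad\text{for all }m'<m .
\]
The last requirements can be met because each of these sequences decays geometrically.

Then $b=\sup_mb_m$ is a profile, and $\mathcal E_{n_m}(b)\ge c\sqrt{v_m/n_m}$. For $j\ge\tau_m$ we have $b(j)\le2/n_m+2(\ell_m/n_m)\one\{j<\ell_m\}$. Therefore
\[
\Delta_{n_m}(b)\le\frac{\tau_m+2}{n_m}+\frac{2\ell_m^2}{n_m^{3/2}}\le\frac{Cv_m}{\sqrt{n_m}},
\]
with $C$ absolute. The ratio $\mathcal E_{n_m}(b)/\Delta_{n_m}(b)$ is at least $c/(C\sqrt{v_m})$, which tends to infinity.
\end{proof}

\end{document}
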